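# Delocalised traces on Hecke algebras of arbitrary Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Coxeter system of finite rank and every positive multiparameter, we construct a trace on the Hecke algebra for each conjugacy class. We also construct an explicit smooth subalgebra of the reduced Hecke C\*-algebra to which all these traces extend. Nowak, Pooya, Raum and Skalski proved this for groups that are both right-angled and hyperbolic; we remove both hypotheses. The proof also yields rapid decay for all these Hecke algebras, and the standard basis of the cocentre for all Coxeter groups of finite rank with unequal parameters.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite and nonempty. Write $\ell$ for the word length and $B_n=\{w:\ell(w)\le n\}$. The *reflection length* $\ell'(w)$ is the least number of reflections with product $w$. It is constant on conjugacy classes. Call $w$ *minimal* if it has least word length in its class $\mathcal O$, and denote that length by $\ell(\mathcal O)$.

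Let $R$ be a commutative ring, and let $p_s\in R$ satisfy $p_s=p_t$ whenever $s,t\in S$ are conjugate. The Hecke algebra $H_{R,p}$ has basis $(T_w)_{w\in W}$, with

$$
T_wT_s=\begin{cases}T_{ws}&\ell(ws)>\ell(w),\\ T_{ws}+p_sT_w&\ell(ws)<\ell(w).\end{cases}\tag{1.1}
$$

Each $T_w$ is invertible. We write $\mathbf H$ for the generic algebra over $\mathbb Z[\mathbf p]$, with one variable for each conjugacy class of generators.

For positive conjugation-invariant $q=(q_s)$, let $H_q$ be the complex Hecke algebra with $p_s=q_s^{1/2}-q_s^{-1/2}$ and $T_w^*=T_{w^{-1}}$. We identify $\sum f(w)T_w$ with the function $f$ on $W$. Left multiplication represents $H_q$ on $\ell^2(W)$, and its closure in the operator norm $\|\cdot\|$ is $C^*_r(W,q)$.

A *smooth subalgebra* of a unital C\*-algebra is a dense, continuously embedded, inverse-closed unital Fréchet subalgebra with continuous inversion. It is closed under holomorphic functional calculus and has the same K-theory as the C\*-algebra [Bo, Appendix A].

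### Previous results

* Puschnigg [Pu] constructed smooth subalgebras of $C^*_r(\Gamma)$ carrying all conjugacy class traces when $\Gamma$ is hyperbolic. For arbitrary groups such an extension is known for classes of polynomial growth; see [XY].
* Nowak, Pooya, Raum and Skalski [NPRS] constructed class traces on right-angled Hecke algebras. For **right-angled hyperbolic** $W$, they extended them to a smooth subalgebra and showed that they pair faithfully with $K_0$.
* Minimal class representatives give a basis of the cocentre $H/[H,H]$ in finite type [GP], affine type [HN] and right-angled type [NPRS]. Recently He and Schremmer [HS] proved this for **crystallographic** $W$ with **equal parameters**, using Kac–Moody groups.
* Rapid decay is known for affine Hecke algebras (see [DO]) and for right-angled ones [CKL].

### New results

Define a linear operator on finitely supported functions on $W$ by

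$$
\partial\delta_w=\sum_{t\text{ reflection},\ \ell(tw)<\ell(w)}\delta_{tw}.
$$

This is the sum of the $\ell(w)$ elements obtained by deleting one letter from a reduced word for $w$. For finitely supported $f$, put

$$\nu_k(f)=\max_{0\le j\le k}\big\|\partial^j|f|\big\|_2 .$$

For arbitrary $f\colon W\to\mathbb C$, let $f_n$ be its restriction to $\{\ell=n\}$, and put

$$
\|f\|_{k,m}=\sum_{n\ge0}(1+n)^m\nu_k(f_n),\qquad
\mathcal S(W)=\{f:\|f\|_{k,m}<\infty\text{ for all }k,m\in\mathbb N\}.
$$

This Fréchet space does not depend on $q$, and the finitely supported functions are dense in it.

**Theorem A.** *Let $(W,S)$ be any Coxeter system of finite rank and $q$ any positive multiparameter.*

1. *For each conjugacy class $\mathcal O$ there is a unique trace $\varphi_{\mathcal O}$ on $H_q$ with $\varphi_{\mathcal O}(T_w)=1_{\mathcal O}(w)$ for all minimal $w$.*
2. *$\mathcal S(W)$ is a smooth \*-subalgebra of $C^*_r(W,q)$.*
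3. *Every $\varphi_{\mathcal O}$ extends to a continuous trace on $\mathcal S(W)$. So does every sum $\sum c_{\mathcal O}\varphi_{\mathcal O}$ in which $c_{\mathcal O}$ is polynomially bounded in $\ell(\mathcal O)$ and is supported on classes of bounded reflection length.*

The proof gives two further theorems. In both, $D<\infty$ denotes the largest number of pairwise crossing walls of $W$; see (Q2) below.

**Theorem B.** *For all $(W,S)$, $R$ and $p$ as above, the cocentre of $H_{R,p}$ is free with basis $(T_{\mathcal O})_{\mathcal O}$, where $T_{\mathcal O}$ is the image of $T_w$ for any minimal $w\in\mathcal O$.*

*Write $T_w\equiv\sum_{\mathcal O}F_{w,\mathcal O}T_{\mathcal O}$ in the cocentre of $\mathbf H$. Then $F_{w,\mathcal O}\in\mathbb N[\mathbf p]$ and*

$$\deg F_{w,\mathcal O}\le2D,\qquad \sum_{\mathcal O}F_{w,\mathcal O}(1,\dots,1)\le(1+\ell(w))^{2D}.$$

*If $F_{w,\mathcal O}\ne0$, then $\ell(\mathcal O)\le\ell(w)$ and $|\ell'(w)-\ell'(\mathcal O)|\le2D$.*

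**Theorem C.** *There are constants $d=d(W,S)$ and $C=C(W,S,q)$ such that $\|f\|\le C(1+n)^d\|f\|_2$ for all $f\in H_q$ supported in $B_n$. One can take $d=r+2D$, where $r$ is a rapid decay exponent of the group $W$.*

Section 8 gives applications. In particular, the pairing with $K_0$ is faithful for *all* right-angled groups, and class traces extend to a smooth subalgebra for every subgroup of a Coxeter group of finite rank.

The idea of obtaining smooth subalgebras from a Leibniz inequality is due to Blackadar–Cuntz [BC] and Puschnigg [Pu]. The operator used in [Pu, NPRS] cuts geodesics in two, and its Leibniz inequality relies on thin triangles. The deletion operator $\partial$ satisfies such an inequality in every Coxeter group.

## 2. Quoted results

Let $\Phi$ be the root system of the geometric representation, with simple roots $\alpha_s$ and invariant form normalised by $(\alpha_s,\alpha_s)=1$. Write $r_\beta$ for the reflection in $\beta$. Put $\Phi(w)=\{\beta>0:w\beta<0\}$, a set of size $\ell(w)$.

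Write $\beta\succeq\gamma$ if $w\beta<0$ implies $w\gamma<0$ for all $w\in W$. This relation, *dominance*, is $W$-invariant.

**(Q1)** Dominance partially orders the positive roots. Two positive roots are comparable if and only if $(\beta,\gamma)\ge1$. Two roots in the same $\Phi(w)$ satisfy $(\beta,\gamma)>-1$. See [BrH] and [BB, §§4.5, 4.7].

**(Q2)** The sets of positive roots with pairwise $|(\beta,\gamma)|<1$, that is, with pairwise crossing walls, have a finite maximal size $D$ [NR]. By (Q1), every antichain in $\Phi(w)$ has at most $D$ elements.

**(Q3)** The group $W$ has rapid decay [CR]. That is, there are $C_W>0$ and $r\in\mathbb N$ such that $\|f*g\|_2\le C_W(1+n)^r\|f\|_2\|g\|_2$ whenever $f$ or $g$ is supported in $B_n$. Throughout, $*$ denotes *group* convolution and juxtaposition denotes the Hecke product.

**(Q4)** The number $\ell'(w)$ is the least length of a directed path from $1$ to $w$ in the Bruhat graph [Dy]. In particular, $(\partial^{\ell'(w)}\delta_w)(1)\ge1$.

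**(Q5)** Every $w$ can be brought to a minimal element by *cyclic shifts*, meaning steps $w\mapsto sws$ with $s\in S$ and $\ell(sws)\le\ell(w)$. Any two minimal elements of a class are joined by a chain of minimal elements whose neighbours $w,w'$, in some order, satisfy $wx=xw'$ and $\ell(wx)=\ell(w)+\ell(x)$ for some $x$. This is Marquis' theorem [Ma].

**(Q6)** The Davis complex $\Sigma$ is a complete CAT(0) space on which $W$ acts properly and cocompactly by isometries. The fixed set of a reflection, called a *wall*, separates $\Sigma$ into two half-spaces. If $K$ is the fundamental chamber, exactly $\ell(u^{-1}v)$ walls separate $uK$ from $vK$ [Da]. A geodesic that meets a wall in two points is contained in it [No].

## 3. Products in the Hecke algebra

Fix $x\in W$ and a reduced word $y=s_1\cdots s_n$, and put $v_i=s_1\cdots s_i$. By (1.1), $T_xT_y$ is a sum over sequences $x=z_0,z_1,\dots,z_n$. Each step is of one of two kinds:

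* $z_i=z_{i-1}s_i$, with weight $1$;
* $z_i=z_{i-1}$, with weight $p_{s_i}$. This step is a *fold*, and is allowed only if $z_{i-1}\alpha_{s_i}<0$.

A sequence contributes $T_{z_n}$ times the product of its weights.

The next lemma is the theorem of Chen and Hu [CH] that underlies the boundedness of Lusztig's $a$-function. We include a short proof following their strategy.

**Lemma 3.1.** *Every such sequence has at most $D$ folds. In particular, the structure constants of $\mathbf H$ lie in $\mathbb N[\mathbf p]$ and have degree at most $D$.*

*Proof.* We construct antichains in $\Phi(z_i)\cap\Phi(v_i)$ whose size is the number of folds so far, starting with the empty set. Let $A\subseteq\Phi(z)\cap\Phi(v)$ be the current antichain, $s$ the next letter, and $\alpha=\alpha_s$. Since $v\alpha>0$, we have $\alpha\notin A$, so $sA$ consists of positive roots. If the step is not a fold, take $sA$.

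Suppose the step is a fold, so that $z\alpha<0$. Let $\beta\in A$. Then $v$ makes $\beta$ negative but not $\alpha$, while $s$ makes $\alpha$ negative but not $\beta$. So $\alpha,\beta$ are incomparable elements of $\Phi(z)$, and $|(\beta,\alpha)|<1$. Hence $\alpha$ is incomparable with both $\beta$ and $s\beta$.

Let $A_1$ consist of those $\beta\in A$ for which either

* $(\beta,\alpha)<0$ and no $\eta\in A$ satisfies $\eta\succeq s\beta$, or
* $(\beta,\alpha)>0$ and some $\eta\in A$ satisfies $\eta\succ s\beta$.

Put $A'=\{\alpha\}\cup sA_1\cup(A\setminus A_1)$.

For $\beta\in A$, the formula $s\beta=\beta-2(\beta,\alpha)\alpha$ gives $zs\beta<0$ if $(\beta,\alpha)\le0$, and $vs\beta<0$ if $(\beta,\alpha)\ge0$. Both inequalities hold if an element of $A$ dominates $s\beta$. So $zs\beta<0$ on $A_1$ and $vs\beta<0$ on $A\setminus A_1$. It follows that $A'\subseteq\Phi(z)\cap\Phi(vs)$.

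It remains to show that $s\beta$ and $\gamma$ are incomparable, and in particular distinct, for $\beta\in A_1$ and $\gamma\in A\setminus A_1$. Otherwise $(s\beta,\gamma)\ge1>(\beta,\gamma)$, which forces $(\beta,\alpha)(\gamma,\alpha)<0$.

Suppose $(\beta,\alpha)<0<(\gamma,\alpha)$. Then $\gamma\succeq s\beta$ contradicts $\beta\in A_1$. The alternative $s\beta\succ\gamma$ gives $\beta\succ s\gamma$, contradicting $\gamma\notin A_1$.

Suppose $(\gamma,\alpha)<0<(\beta,\alpha)$. There are $\eta,\eta'\in A$ with $\eta\succ s\beta$ and $\eta'\succeq s\gamma$. Then $s\beta\succeq\gamma$ gives $\eta\succ\gamma$, and $\gamma\succ s\beta$ gives $\eta'\succ\beta$. Both are impossible in an antichain.

Thus $A'$ is an antichain of size $|A|+1$, and (Q2) finishes the proof. ∎

Put $\Phi_n=\bigcup_{y\in B_n}\Phi(y)$. Every $\beta\in\Phi_n$ satisfies $\ell(r_\beta)\le2n$.

**Lemma 3.2.** *For every $x\in W$ we have $|\Phi(x)\cap\Phi_n|\le Dn$.*

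*Proof.* If the largest element of a chain lies in $\Phi(y)$, then the whole chain does. So chains in $\Phi_n$ have at most $n$ elements. Repeatedly removing the minimal elements partitions $\Phi(x)\cap\Phi_n$ into at most $n$ antichains. Apply (Q2). ∎

We now dominate the Hecke product by group convolutions. Put $P=\max(1,\max_s|p_s|)$.

**Proposition 3.3.** *For each $n$ there is a finite family $(X_b,\sigma_b,Y_b)_b$, with $X_b,Y_b\subseteq W$ and $\sigma_b\in B_{2Dn}$, that has the following properties.*

1. *Each element of $W$ lies in at most $(1+Dn)^D$ of the sets $X_b$, and in at most $(1+Dn)^D$ of the sets $Y_b$.*
2. *If $f,g\in H_q$ and $g$ is supported in $B_n$, then, pointwise,*

$$|fg|\le P^D\sum_b\big(|f|1_{X_b}\big)*\delta_{\sigma_b}*\big(|g|1_{Y_b}\big).$$

*Proof.* Let $b=(\beta_1,\dots,\beta_j)$ run over the sequences in $\Phi_n$ of length $0\le j\le D$. Put $\sigma_b=r_{\beta_1}\cdots r_{\beta_j}$ and

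$$
X_b=\{x:\beta_i\in\Phi(xr_{\beta_1}\cdots r_{\beta_{i-1}})\text{ for all }i\},\qquad
Y_b=\{y\in B_n:\beta_i\in\Phi(y^{-1})\text{ for all }i\}.
$$

Given $x$ or $y$, Lemma 3.2 leaves at most $Dn$ choices for each successive root. This proves (1).

For (2), consider a sequence $(z_i)$ contributing to $T_xT_y$, where $y\in B_n$. The roots $\gamma_i=v_{i-1}\alpha_{s_i}$ are the distinct elements of $\Phi(y^{-1})$. Put $x_i=z_iv_i^{-1}$. At a step that is not a fold, $x_i=x_{i-1}$. At a fold,

$$x_i=x_{i-1}r_{\gamma_i}\quad\text{and}\quad x_{i-1}\gamma_i=z_{i-1}\alpha_{s_i}<0 .$$

Let $b$ list the roots $\gamma_i$ at the folds. By Lemma 3.1 it has length at most $D$. We have $x\in X_b$ and $y\in Y_b$, and the sequence ends at $x\sigma_by$. The list $b$ determines the sequence, whose weight has modulus at most $P^D$. Summing over $x$ and $y$ proves (2). ∎

## 4. The main estimate and rapid decay

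The operator $\partial$ preserves positivity, commutes with inversion, and preserves the property of being supported in $B_n$. So each $\nu_k$ is a \*-invariant norm that is monotone in $|f|$.

Let $t$ be a reflection with $\ell(txy)<\ell(xy)$. By the strong exchange property, $txy$ arises by deleting one letter from the concatenation of reduced words for $x$ and $y$. Different $t$ give different elements. Hence, for finitely supported $f,g\ge0$,

$$\partial(f*g)\le\partial f*g+f*\partial g.\tag{4.1}$$

**Proposition 4.1.** *Let $d=r+2D$. For each $k$ there is $C_k$ such that, if $f,g\in H_q$ and at least one of them is supported in $B_n$, then*

$$\nu_k(fg)\le C_k(1+n)^{d+k}\max_{0\le a\le k}\nu_a(f)\,\nu_{k-a}(g).$$

*Proof.* Taking adjoints if necessary, we may assume that $g$ is supported in $B_n$. Put $f^b=|f|1_{X_b}$, $g^b=|g|1_{Y_b}$ and $M=(1+Dn)^D$. For $j\le k$, Proposition 3.3 and iteration of (4.1) give

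$$
\partial^j|fg|\le P^D\sum_{j_1+j_2+j_3=j}\binom{j}{j_1,j_2,j_3}\sum_b\partial^{j_1}f^b*\partial^{j_2}\delta_{\sigma_b}*\partial^{j_3}g^b .
$$

We have $\|\partial^{j_2}\delta_{\sigma_b}\|_1\le(1+2Dn)^k$, and $\partial^{j_3}g^b$ is supported in $B_n$. By (Q3) and Young's inequality, the inner sum has $\ell^2$-norm at most

$$C_W(1+n)^r(1+2Dn)^k\sum_b\|\partial^{j_1}f^b\|_2\,\|\partial^{j_3}g^b\|_2 .\tag{4.2}$$

The functions $\partial^{j_1}f^b$ are nonnegative and $\sum_bf^b\le M|f|$. Therefore

$$\sum_b\|\partial^{j_1}f^b\|_2^2\le\Big\|\partial^{j_1}\sum_bf^b\Big\|_2^2\le M^2\nu_{j_1}(f)^2,$$

and likewise for $g$. By Cauchy–Schwarz, the sum in (4.2) is at most $M^2\nu_{j_1}(f)\nu_{j_3}(g)$. Finally, $\nu_{j_3}\le\nu_{k-j_1}$, and the multinomial coefficients sum to at most $3^k$. ∎

**Proof of Theorem C.** Take $k=0$, let $f$ be supported in $B_n$, and let $g$ range over the dense subspace $H_q\subseteq\ell^2(W)$. ∎

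## 5. Smoothness: proof of Theorem A(2)

Put $e_k=d+k+1$. In this section $C$ denotes constants depending only on $W,S,q,k,m$.

**Product estimates.** Let $f,g\in H_q$. By (1.1) and its left-hand version, $f_ig_j$ is supported on lengths between $|i-j|$ and $i+j$. There are $2\min(i,j)+1$ such lengths. So Proposition 4.1 gives

$$
\|f_ig_j\|_{k,m}\le C\,(1+\max(i,j))^m(1+\min(i,j))^{e_k}\sum_{a=0}^k\nu_a(f_i)\nu_{k-a}(g_j).
$$

Summing over $i$ and $j$, we obtain

$$\|fg\|_{k,m}\le C\sum_{a=0}^k\|f\|_{a,m}\|g\|_{k-a,m}\qquad(m\ge e_k),\tag{5.1}$$

$$\|f^2\|_{0,m}\le C\|f\|_{0,m}\|f\|_{0,e_0}.\tag{5.2}$$

The norms $\|\cdot\|_{k,m}$ increase with both indices, so those with $m\ge e_k$ define the topology. By (5.1), each of these is submultiplicative up to a constant. Hence $\mathcal S(W)$ is a Fréchet \*-algebra with continuous inversion, and (5.1) and (5.2) hold on it.

Theorem C gives $\|f\|\le C\|f\|_{0,d}$. So there is a continuous \*-homomorphism $\mathcal S(W)\to C^*_r(W,q)$ with dense range. It is injective, because the image of $f$ sends $\delta_1$ to $f$.

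**Growth of powers.** Fix $f\in\mathcal S(W)$. For $m\ge e_k$, the limit

$$\rho_{k,m}=\lim_{N\to\infty}\|f^N\|_{k,m}^{1/N}$$

exists and is finite, by submultiplicativity. We claim that $\rho_{k,m}\le\|f\|$.

For $k\ge1$, (5.1) gives $\|f^{2N}\|_{k,m}\le C\|f^N\|_{k,m}\|f^N\|_{k-1,m}$. Hence $\rho_{k,m}\le\rho_{k-1,m}$. In the same way (5.2) gives $\rho_{0,m}\le\rho_{0,e_0}$. So it suffices to bound $\rho_{0,e_0}$.

For $h\in\mathcal S(W)$, Cauchy–Schwarz and the bound $\|h_n\|_2\le\|h\|$ give

$$\|h\|_{0,e_0}^2\le2\sum_n(1+n)^{2e_0+2}\|h_n\|_2^2\le2\|h\|\,\|h\|_{0,2e_0+2}.$$

Taking $h=f^N$ yields

$$\rho_{0,e_0}^2\le\|f\|\,\rho_{0,2e_0+2}\le\|f\|\,\rho_{0,e_0},$$

which proves the claim.

**Inverse-closedness.** By the claim, $\sum_N f^N$ converges in $\mathcal S(W)$ whenever $\|f\|<1$. Let $a\in\mathcal S(W)$ be invertible in $C^*_r(W,q)$. Choose $b\in H_q$ with $\|1-ab\|<1$. Then $(ab)^{-1}\in\mathcal S(W)$, and so $a^{-1}=b(ab)^{-1}\in\mathcal S(W)$. ∎

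## 6. The cocentre: proof of Theorem B

Write $\equiv$ for equality modulo commutators. Neighbours $w,w'$ in a chain as in (Q5) satisfy $T_wT_x=T_xT_{w'}$, so $T_w\equiv T_{w'}$. Thus $T_{\mathcal O}$ is well defined.

### 6.1. Spanning, with bounds

The reduction used here is the usual one [GP, HN]. To bound it, we use the formal trace of the map $h\mapsto ahT_g$. That divergent series also appears in [HS], where it is renormalised. We need only the degrees of its terms.

Let $\mathbf H_+$ be the $\mathbb N[\mathbf p]$-span of the $T_w$. It is closed under products. For nonzero $a\in\mathbf H_+$, put

$$\theta(a)=\sup_{u,g\in W}\deg\big(\text{coefficient of }T_u\text{ in }aT_uT_g\big),$$

where $\deg0=-\infty$. Then

$$
0\le\theta(T_w)\le2D,\qquad
\theta(a+p_sb)=\max\big(\theta(a),1+\theta(b)\big),\qquad
\theta(ab)=\theta(ba).\tag{6.1}
$$

The lower bound follows by taking $u=1$ and $g=w^{-1}$. The upper bound follows from Lemma 3.1, applied twice. The second property holds because no cancellation occurs in $\mathbb N[\mathbf p]$.

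For the third, let $X,Y$ be column-finite matrices over $\mathbb N[\mathbf p]$. Then

$$\sup_u\deg(XY)_{uu}=\sup_{u,v}(\deg X_{uv}+\deg Y_{vu})=\sup_v\deg(YX)_{vv}.$$

Apply this to the maps $X\colon h\mapsto ah$ and $Y\colon h\mapsto bhT_g$.

**Lemma 6.1.** *For each $w\in W$ we have $T_w\equiv\sum_{i=1}^M\mu_iT_{\mathcal O_i}$ in $\mathbf H$, where $M\le(1+\ell(w))^{\theta(T_w)}$, each $\mu_i$ is a monomial in $\mathbf p$ with coefficient $1$, and*

$$\ell(\mathcal O_i)\le\ell(w),\qquad|\ell'(w)-\ell'(\mathcal O_i)|\le\deg\mu_i\le\theta(T_w).$$

*Proof.* We use induction on $n=\ell(w)$. The statement is clear for minimal $w$.

Suppose $sws\ne w$ has the same length as $w$. By the exchange property, one of $sw$ and $ws$ is shorter than $w$; call it $v$. Then $\{T_w,T_{sws}\}=\{T_sT_v,T_vT_s\}$. So a length-preserving cyclic shift preserves $\ell$, $\ell'$, $\theta$ and the image in the cocentre.

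If $w$ is not minimal, (Q5) therefore lets us assume that $w=svs$ with $\ell(v)=n-2$. Then

$$T_w=T_sT_vT_s\equiv T_vT_s^2=T_v+p_sT_{vs}.$$

By (6.1), the number $\theta=\theta(T_w)$ equals $\max(\theta(T_v),1+\theta(T_{vs}))$, which is at least $1$. Also $\ell'(v)=\ell'(w)$ and $|\ell'(vs)-\ell'(w)|\le1$.

Apply the induction hypothesis to $v$ and $vs$. The resulting terms satisfy the stated inequalities, and their number is at most $(n-1)^\theta+n^{\theta-1}\le(n+1)^\theta$. ∎

### 6.2. Linear independence

We deform class functions on $W$ to traces, one order at a time. The obstructions are indexed by commuting pairs in $W$. They vanish because enough such pairs lift to commuting pairs in the Hecke algebra.

**Lemma 6.2.** *Let $g,z\in W$ commute. There are $u\in W$ and integers $m,n\ge1$ such that $h=(zg^m)^n$ satisfies*

$$\ell(u^{-1}ghu)=\ell(u^{-1}gu)+\ell(u^{-1}hu).$$

*In particular, $T_{u^{-1}gu}$ and $T_{u^{-1}hu}$ commute in every Hecke algebra of $W$.*

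*Proof.* Write the abelian group $A=\langle g,z\rangle$ as the product of a finite group $A_0$ and a free abelian group. The fixed set of $A_0$ in $\Sigma$ is nonempty, closed, convex and $A$-invariant. The free abelian factor acts on it properly by semisimple isometries. The Flat Torus Theorem [BH, II.7.1] gives an $A$-invariant Euclidean flat $E\subseteq\Sigma$, possibly a point, on which each $a\in A$ acts as translation by a vector $\tau(a)$.

By (Q6), each wall meets $E$ in an affine subspace, possibly empty. There are countably many walls. So we can choose $x\in E$ lying on no wall other than those containing $E$. Every point of the orbit $Ax$ has the same property. Choose a chamber $c=uK$ containing $x$.

By properness, only finitely many walls contain $E$, and $A$ permutes their half-spaces. Choose $n\geq1$ so that $a^n$ preserves each of these half-spaces for all $a\in A$.

Let $M$ be one of the finitely many walls separating $c$ from $g^{-1}c$. We claim that, for large $m$, it does not separate $c$ from $hc$.

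If $E\subseteq M$, this holds by the choice of $n$. Otherwise $x$ and $g^{-1}x=x-\tau(g)$ lie in opposite open half-spaces of $M$. So $M\cap E$ is a hyperplane of $E$ separating these two points. Thus $\tau(g)$ is transverse to this hyperplane and points into the side containing $x$. For large $m$, the same is true of

$$\tau(h)=n\big(\tau(z)+m\tau(g)\big).$$

The segment $[x,hx]$ then misses $M$, which proves the claim.

For large $m$, therefore, no wall separates $c$ from both $g^{-1}c$ and $hc$. Counting the walls between $g^{-1}c$ and $hc$ gives the length identity. Since $gh=hg$, both products of the two basis elements equal $T_{u^{-1}ghu}$. ∎

**Proposition 6.3.** *Let $R=\mathbb Q[[\varepsilon]]$, let all $p_s$ lie in $\varepsilon R$, and put $H=H_{R,p}$. Every class function $W\to\mathbb Q$ is the reduction modulo $\varepsilon$ of an $R$-linear trace $H\to R$.*

*Proof.* We have $H/\varepsilon H=\mathbb QW$. Extend functions on $W$ to $R$-linear functionals on $H$ using the basis $(T_w)$. A class function then maps $[H,H]$ into $\varepsilon R$.

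Suppose that $\psi\colon H\to R$ is $R$-linear and $\psi([H,H])\subseteq\varepsilon^NR$, where $N\ge1$. We shall find $\eta\colon W\to\mathbb Q$ such that $\psi-\varepsilon^N\eta$ maps $[H,H]$ into $\varepsilon^{N+1}R$. Iterating and passing to the $\varepsilon$-adic limit then proves the proposition.

The formula

$$\omega(a,b)=\varepsilon^{-N}\psi(ab-ba)\bmod\varepsilon$$

depends only on $a$ and $b$ modulo $\varepsilon$, so it defines a bilinear form on $\mathbb QW$. The identity $[ab,c]=[a,bc]+[b,ca]$ gives $\omega(ab,c)=\omega(a,bc)+\omega(b,ca)$. Hence the function $\kappa(u,w)=\omega(u,wu^{-1})$ on $W\times W$ satisfies

$$\kappa(uv,w)=\kappa(u,vwv^{-1})+\kappa(v,w).\tag{6.2}$$

In particular, $\kappa(\cdot,g)$ restricts to a homomorphism from the centraliser $Z_W(g)$ to $\mathbb Q$. Also $\kappa(g,g)=\omega(g,1)=0$.

We show that this homomorphism is zero. Let $z\in Z_W(g)$, and take $u$ and $h=(zg^m)^n$ from Lemma 6.2. The invertible elements

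$$\tilde g=T_uT_{u^{-1}gu}T_u^{-1},\qquad\tilde h=T_uT_{u^{-1}hu}T_u^{-1}$$

commute in $H$ and reduce to $g$ and $h$. Computing $\omega(h,gh^{-1})$ with the commuting lifts $\tilde h$ and $\tilde g\tilde h^{-1}$ gives

$$0=\kappa(h,g)=n\,\kappa(z,g).$$

Now choose a representative $g$ of each conjugacy class and set $\eta(ugu^{-1})=\kappa(u,g)$. This is well defined by (6.2) and the vanishing just proved. By (6.2) again, $\kappa(u,w)=\eta(uwu^{-1})-\eta(w)$ for all $u,w$. So, for all $x,y\in W$,

$$\omega(x,y)=\kappa(x,yx)=\eta(xy)-\eta(yx).$$

This is the required property of $\eta$. ∎

**Proof of Theorem B.** As in [HS], it suffices to have traces dual to the $T_{\mathcal O}$ modulo the deformation parameter. Suppose that $\sum_{\mathcal O\in I}a_{\mathcal O}T_{\mathcal O}=0$ in the cocentre of $\mathbf H$, with $I$ finite and $a_{\mathcal O}\in\mathbb Z[\mathbf p]$.

Specialise $\mathbf p$ to $\varepsilon\mathbf c$, for an arbitrary rational vector $\mathbf c$. By Proposition 6.3, each indicator function $1_{\mathcal U}$ lifts to a trace $\psi_{\mathcal U}$. The matrix $(\psi_{\mathcal U}(T_{\mathcal O}))_{\mathcal U,\mathcal O\in I}$ is the identity modulo $\varepsilon$, so it is invertible. Thus $a_{\mathcal O}(\varepsilon\mathbf c)=0$ for all $\mathbf c$, and hence $a_{\mathcal O}=0$.

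Together with Lemma 6.1, this shows that $(T_{\mathcal O})$ is a basis of the cocentre of $\mathbf H$. Cocentres commute with base change, so the same holds for every $H_{R,p}$. The bounds on $F_{w,\mathcal O}$ follow from Lemma 6.1 and $\theta(T_w)\le2D$. ∎

## 7. Extension of traces: proof of Theorem A(1) and (3)

Part (1) follows from Theorem B, and $\varphi_{\mathcal O}(T_w)=F_{w,\mathcal O}(p)$.

For (3), observe that (Q4) gives, for finitely supported $f$,

$$\sum_{\ell'(w)\le k}|f(w)|\le\sum_{j=0}^k(\partial^j|f|)(1)\le(k+1)\nu_k(f).\tag{7.1}$$

Let $\varphi=\sum c_{\mathcal O}\varphi_{\mathcal O}$; this sum is finite on each element of $H_q$. After scaling, assume that $|c_{\mathcal O}|\le(1+\ell(\mathcal O))^m$, and that $c_{\mathcal O}=0$ when $\ell'(\mathcal O)>k$. By Theorem B,

$$|\varphi(T_w)|\le P^{2D}(1+\ell(w))^{m+2D},$$

and $\varphi(T_w)=0$ when $\ell'(w)>k+2D$. Applying (7.1) to each $f_n$, we obtain

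$$\sum_w|f(w)\varphi(T_w)|\le(k+2D+1)P^{2D}\,\|f\|_{k+2D,\,m+2D}\qquad(f\in\mathcal S(W)).$$

So the absolutely convergent series $\sum_wf(w)\varphi(T_w)$ extends $\varphi$ continuously to $\mathcal S(W)$. The extension is a trace, since $H_q$ is dense and multiplication is continuous. ∎

## 8. Applications

By Theorem A, each $\varphi_{\mathcal O}$ induces a homomorphism $K_0(C^*_r(W,q))\to\mathbb C$.

**Corollary 8.1.**

1. *For every $W$ and $q$, the homomorphisms attached to classes of finite-order elements are linearly independent. So the rank of $K_0(C^*_r(W,q))$ is at least the number of such classes.*
2. *For every right-angled $W$, hyperbolic or not, these homomorphisms separate the elements of $K_0(C^*_r(W,q))$.*

*Proof.* (1) A class $\mathcal O$ of finite-order elements meets a finite standard parabolic subgroup $W_J$. A nontrivial cyclic shift of $w\in W_J$ conjugates by a left or right descent of $w$, so it stays in $W_J$. By (Q5), $W_J$ contains a minimal element $w$ of $\mathcal O$.

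The span of $\{T_v:v\in W_J\}$ is a finite-dimensional C\*-algebra, so $T_w$ is a linear combination of projections. If $\sum c_{\mathcal U}\varphi_{\mathcal U}$ vanishes on $K_0$, it therefore vanishes on $T_w$. This says that $c_{\mathcal O}=0$.

(2) By Raum and Skalski [RS], $K_0$ is freely generated by the projections

$$e_J=\prod_{s\in J}\frac{T_s+q_s^{-1/2}}{q_s^{1/2}+q_s^{-1/2}},$$

where $J$ runs over the sets of pairwise commuting generators. For such a set $I$, let $\mathcal O_I$ be the class of $\prod_{s\in I}s$. These products are minimal and pairwise non-conjugate, as their images in $(\mathbb Z/2)^S$ show. Hence $\varphi_{\mathcal O_I}(e_J)=0$ unless $I\subseteq J$, in which case

$$\varphi_{\mathcal O_I}(e_J)=\prod_{s\in I}\frac1{q_s^{1/2}+q_s^{-1/2}}\prod_{s\in J\setminus I}\frac1{1+q_s}.$$

This is the formula found in [NPRS] in the hyperbolic case. The matrix is triangular with nonzero diagonal. ∎

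We do not compute $K_0$, or claim that the pairing is faithful, outside the right-angled case.

**Corollary 8.2.** *Let $\Gamma$ be any subgroup of a Coxeter group of finite rank. Then $C^*_r(\Gamma)$ has a smooth subalgebra containing $\mathbb C\Gamma$ on which summation over each conjugacy class converges absolutely and defines a continuous trace. By [DJ], this applies to all finitely generated right-angled Artin groups and their subgroups.*

*Proof.* Take $q=1$, and consider the functions in $\mathcal S(W)$ supported on $\Gamma$. They form a closed subalgebra of $\mathcal S(W)$, equal to $\mathcal S(W)\cap C^*_r(\Gamma)$. It is therefore smooth in $C^*_r(\Gamma)$. Reflection length is constant on each conjugacy class of $\Gamma$, so (7.1) applies. ∎
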